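# The Vlasov-Navier-Stokes system with gravity in an open vessel: global stability of equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a spray which is injected into a bounded domain of dimension two or three, settles under gravity, and is absorbed at the walls. When the background flow is slow and the injection is small, we prove that the Vlasov-Navier-Stokes system has exactly one stationary state and that every finite-energy weak solution converges to it exponentially fast. The initial data may be arbitrarily large and concentrated, and no geometric condition is imposed on the particle trajectories. For an injection of arbitrary size, we obtain a bounded absorbing set.

## 1. Introduction

A thin spray is commonly modelled by a Vlasov equation for the droplets, coupled through Stokes drag to the incompressible Navier-Stokes equations for the gas. With injection and absorption at the boundary, this model is used for aerosol deposition in the airways [3]. In a bounded domain $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, with a constant gravity $g\in\mathbb R^d$, it reads

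$$\partial_tf+v\cdot\nabla_xf+\operatorname{div}_v\big((u+g-v)f\big)=0,\tag{1.1}$$

$$\partial_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p=F:=\int_{\mathbb R^d}f\,(v-u)\,dv,\qquad\operatorname{div}u=0,\tag{1.2}$$

$$u=u^\sharp\ \text{ on }\partial\Omega,\qquad f=\psi\ \text{ on }\Sigma^-.\tag{1.3}$$

Here $\Sigma^\pm=\{(x,v):x\in\partial\Omega,\ \pm v\cdot n(x)>0\}$, with $n$ the outer normal, and $\psi\ge0$ describes the injection.

The study of the large time behavior goes back to Hamdache [15]. Its main difficulty is that friction contracts phase space: $\|f(t)\|_\infty$ may grow like $e^{dt}$, and the energy gives no uniform control of the particle density. Choi and Kwon [6] proved relaxation on the torus assuming such a control. It was then obtained for small data on the torus [18], in the whole space [16], in bounded domains with absorption [10], and in a half-space with gravity [9]. For large data on the two-dimensional torus, Danchin and Shou [8] proved algebraic convergence. In all these works the limit is monokinetic or zero.

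Glass, Han-Kwan and Moussa [12] found equilibria of another kind. In a rectangle, with $g=0$, a small Poiseuille flow and a small injection, they constructed nonzero Lipschitz stationary states and proved their local exponential stability. Their perturbations are small, and compactly supported in a region from which all characteristics leave quickly and transversally. They call this the *exit geometric condition*. We ask whether such an equilibrium can describe the behavior of *all* solutions. In the presence of gravity, we show that it does.

Throughout, $\Omega$ is either a bounded $C^2$ domain or, for $d=2$, a rectangle, whose corners are excluded from $\Sigma^\pm$. We assume $|x|\le L$ on $\Omega$ and denote by $\mu_1$ the first Dirichlet eigenvalue of $-\Delta$. The background flow $u^\sharp$ is a Lipschitz stationary solution of the unforced Navier-Stokes equations in $\Omega$, with Lipschitz constant $\Lambda$. Our hypotheses are

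$$\Lambda<\nu\mu_1,\qquad L^2\Lambda^2<4\inf_\Omega\ g\cdot(g+u^\sharp),\tag{1.4}$$

$$\Lambda<1/4.\tag{1.5}$$

The first inequality is an energy stability condition. The second says that the flow is too slow to keep the droplets aloft. The third bounds the Stokes number.

**Theorem 1.1.** *Assume (1.4).*

- *For an injection of any size, all weak solutions enter, exponentially fast, a fixed bounded set of the energy space (Theorem 3.2).*
- *If (1.5) also holds and $\psi$ is compactly supported and small, there is a stationary state $(\bar u,\bar f)$ with $\bar u$ Lipschitz and $\bar f$ bounded (Theorem 4.1).*
- *Every finite-energy weak solution converges to this state exponentially, at a rate independent of the solution (Theorem 5.1). In particular, it is the only stationary weak solution (Corollary 5.2).*

For instance, take the pipe $(-\ell,\ell)\times(-1,1)$ of [12], with $u^\sharp=u_{\max}(1-x_2^2)e_1$ and $g=-g_0e_2$. The hypotheses become $2u_{\max}<\min(\nu\mu_1,1/4)$ and $u_{\max}\sqrt{1+\ell^2}<g_0$. They hold for any $g_0>0$ if the flow is slow enough.

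To our knowledge, this is the first exponential convergence theorem for the system without diffusion that restricts neither the size of $u_0$ nor that of $f_0$. In dimension three it applies to Leray solutions, whose regularity and uniqueness we neither assume nor prove.

**Remark 1.2.** The theorem does not contain the gravity-free result of [12], and it does not settle the large-data problem for $g=0$. Some transport mechanism is necessary: when $g=0$, $u^\sharp=0$ and $\psi=0$, a positive mass may stay in $\Omega$ forever [10]. We also leave open the existence of stationary states for large $\psi$.

In [12], and in Ertzbischoff's work [9], where gravity already provides the exit condition, one proves that the velocity field stays close to a reference field. This forces all particles to leave. We argue differently. We allow particles to stay, and we show that each of them can give the fluid only a bounded amount of energy, whatever the fluid does (Lemma 3.1). No bound on their density is then needed. The remaining particles follow the stationary characteristics closely. Those which graze the boundary are handled by a trace estimate (Lemma 3.5), which replaces the transversality assumed in [12].

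We borrow several tools: Smirnov's decomposition into curves [20, 2], the virial multiplier $x\cdot v$, and the comparison of trajectories through maximal functions. The last one is due to Crippa and De Lellis [7] and was applied to this system in [17]. Lemma 3.5 quantifies the fact, due to Bardos [1], that grazing characteristics are negligible.

Section 2 describes the weak solutions. Section 3 contains the estimates on trajectories and the absorbing set. The equilibrium is constructed in Section 4, and its global stability is proved in Section 5. The Appendix states the classical results that we use.

## 2. The Cauchy problem: weak solutions and their trajectories

We write $\|\cdot\|$ for the $L^2$ norm. By Kirszbraun's theorem, $u^\sharp$ extends to a bounded field on $\mathbb R^d$ with the same Lipschitz constant. Fields vanishing on $\partial\Omega$ are extended by zero. The incoming flux and its energy are

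$$dm=\psi\,|v\cdot n|\,d\sigma(x)\,dv,\qquad J(\psi)=\int_{\Sigma^-}(1+|v|^2)\,dm.$$

We always assume that $\psi\ge0$ is bounded and that $J(\psi)<\infty$. The initial data satisfy $u_0-u^\sharp\in L^2_\sigma(\Omega)$, $0\le f_0\in L^\infty$ and $(1+|v|^2)f_0\in L^1$.

**Definition 2.1.** A *weak solution* is a pair $(u,f)$ with the following properties.

1. The field $\tilde u=u-u^\sharp$ belongs to $C_w(\mathbb R_+;L^2_\sigma)\cap L^2_{\rm loc}(\mathbb R_+;H^1_0)$. On bounded time intervals, $f\ge0$ is bounded and $(1+|v|^2+|u|^2)f$ is integrable.
2. Equation (1.1) and its data hold against test functions vanishing on $\Sigma^+$. Equation (1.2) and its datum hold against Lipschitz solenoidal fields vanishing on $\partial\Omega$.
3. For $s=0$ and almost every $s>0$, and for all $t>s$,
$$\tfrac12\|\tilde u(t)\|^2+\int_s^t\!\!\int_\Omega\Big(\nu|\nabla\tilde u|^2+(\tilde u\cdot\nabla)u^\sharp\cdot\tilde u\Big)\le\tfrac12\|\tilde u(s)\|^2+\int_s^t\!\!\int_\Omega F\cdot\tilde u .$$

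This is the usual Leray class. Its construction is carried out in closely related settings in [4, 9, 12], and we do not repeat it. Our results concern any pair satisfying the definition.

**Lemma 2.2.** *Let $\bar u$ be a Lipschitz stationary solution of the Navier-Stokes equations with a bounded force $\bar F$, equal to $u^\sharp$ on $\partial\Omega$. Set $w=u-\bar u$, $\theta(t)=e^{\lambda t}$ with $\lambda>0$, and $\nu_0=\nu-(\operatorname{Lip}\bar u+\lambda/2)/\mu_1$. Then, for all $t>0$,*

$$\tfrac12\theta(t)\|w(t)\|^2+\nu_0\int_0^t\theta\|\nabla w\|^2\le\tfrac12\|w(0)\|^2+\int_0^t\theta\int_\Omega(F-\bar F)\cdot w .\tag{2.1}$$

*Proof.* Test (1.2) with $\bar u-u^\sharp$ and the stationary equation with $w$. This gives the inequality of item 3 with $(\tilde u,u^\sharp,F)$ replaced by $(w,\bar u,F-\bar F)$. Multiply it by $\theta'(s)$, integrate over $s\in(0,t)$, and add the inequality for $s=0$. Poincaré's inequality concludes. ∎

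**Proposition 2.3.** *Let $(u,f)$ be a weak solution and $t_*>0$. There is a finite measure $\eta$ on absolutely continuous curves $Z=(X,V):[s,s_+]\to\overline\Omega\times\mathbb R^d$, with $0\le s<s_+\le t_*$, such that the following holds.*

*(i) The curves solve $X'=V$, $V'=u(t,X)+g-V$, and $u(\cdot,X)\in L^2(s,s_+)$.*

*(ii) For almost every $t$, the points $Z(t)$ are distributed according to $f(t)$.*

*(iii) The curves start either at time $0$, with law $f_0$, or on $\Sigma^-$, with law $ds\,dm$. They end either at time $t_*$, with law $f(t_*)$, or on $\Sigma^+$.*

*(iv) If $\chi\ge0$ is a bounded function of the starting point, the density of $\chi\eta$ at time $t$ is at most*

$$\max\Big(e^{dt}\|\chi f_0\|_\infty,\ \operatorname*{ess\,sup}_{s<t}\,e^{d(t-s)}\|\chi(s,\cdot)\psi\|_\infty\Big).$$

*Proof.* Extend $f$ by zero outside $(0,t_*)\times\Omega\times\mathbb R^d$. The field $f\,(1,v,u+g-v)$ is integrable. By (A1), its divergence is the difference of two mutually singular finite measures. The positive one consists of $f_0$ and the incoming flux, and the negative one of $f(t_*)$ and the outgoing flux. Thus (A2) gives (i)–(iii), the square integrability following from that of $|u|^2f$. The density of $\chi\eta$ is a bounded weak solution of (1.1) with data $\chi f_0$ and $\chi\psi$. Hence (iv) is the maximum principle in (A1). ∎

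## 3. Exit geometric conditions

### 3.1. An escape function

Let $\Omega_r$ be the open $r$-neighborhood of $\Omega$. The next lemma holds for an arbitrary fluid velocity along the trajectory.

**Lemma 3.1.** *Assume (1.4). There are $r,\beta_0,\lambda_0,C>0$ and a function $H$ satisfying*

$$\tfrac14(1+|v|^2)\le H(x,v)\le C(1+|v|^2)\quad\text{on }\Omega_r\times\mathbb R^d,$$

*with the following property. Let $a=u^\sharp+\xi$, where $\xi$ vanishes outside $\Omega$ and $\operatorname{Lip}\xi\le\beta_0$. Let $X'=V$ and $V'=U+g-V$, where $U=U(t)$ is any square integrable function. As long as $X\in\Omega_r$,*

$$\frac d{dt}H(X,V)+(U-a(X))\cdot(V-U)\le-\lambda_0\big(H(X,V)+|U-V|^2\big)\quad\text{a.e.}\tag{3.1}$$

*Proof.* By (1.4), we can choose $\kappa>\Lambda$ and $r>0$ such that

$$\kappa^2(L+r)^2<4\gamma,\qquad\gamma:=\inf_{\Omega_r}g\cdot(g+u^\sharp).$$

With $C_0$ large, set

$$H(x,v)=\tfrac12|v|^2-(u^\sharp(x)+2g)\cdot v-g\cdot x-\kappa\,x\cdot v+C_0 .$$

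Since $U=V+V'-g$, we have

$$(U-u^\sharp)\cdot(V-U)=-|V'|^2-g\cdot(g+u^\sharp)+g\cdot V+(u^\sharp+2g-V)\cdot V'.$$

The last two terms cancel against terms of $dH/dt$, which leaves

$$\begin{aligned}\frac{dH}{dt}+(U-u^\sharp)\cdot(V-U)&=-|V'|^2-\kappa X\cdot V'-g\cdot(g+u^\sharp)-\kappa|V|^2-\frac{d\,u^\sharp(X)}{dt}\cdot V\\&\le-|V'|^2+\kappa(L+r)|V'|-\gamma-(\kappa-\Lambda)|V|^2 .\end{aligned}$$

The quadratic polynomial in $|V'|$ has negative discriminant, so the right-hand side is at most $-c(1+|V|^2+|V'|^2)$. As $U-V=V'-g$, this is at most $-2\lambda_0(H+|U-V|^2)$ for some $\lambda_0>0$. Replacing $u^\sharp$ by $a$ adds at most $2L\beta_0|U-V|$, which is absorbed for small $\beta_0$. ∎

Let $\theta=e^{\lambda t}$ with $0<\lambda\le\lambda_0$. Integrating (3.1) over $[s,s_+]$ gives

$$\int_s^{s_+}\theta\Big[(U-a(X))\cdot(V-U)+\lambda_0|U-V|^2\Big]dt+\theta(s_+)H(Z(s_+))\le\theta(s)H(Z(s)).\tag{3.2}$$

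### 3.2. An absorbing set for arbitrary injection

**Theorem 3.2.** *Assume (1.4). There are $\lambda,C>0$, depending only on $\Omega,\nu,g,u^\sharp$, such that every weak solution satisfies*

$$\mathcal E(t):=\|u(t)-u^\sharp\|^2+\iint(1+|v|^2)f(t)\,dx\,dv\ \le\ Ce^{-\lambda t}\mathcal E(0)+CJ(\psi).$$

*Proof.* Choose $\lambda\le\lambda_0$ so small that $\nu_0>0$, and use (2.1) with $\bar u=u^\sharp$, $\bar F=0$ and $t=t_*$. By Proposition 2.3, its last term equals

$$\int\!\!\int_s^{s_+}\theta\,(u-u^\sharp)(t,X)\cdot(V-u(t,X))\,dt\,d\eta .$$

By (3.2) with $a=u^\sharp$, this is at most

$$\iint Hf_0+\int_0^{t_*}\theta\,ds\int H\,dm-\theta(t_*)\iint Hf(t_*).$$

Dividing by $\theta(t_*)$ gives the result. ∎

### 3.3. Characteristics of admissible fields

From now on we assume (1.4) and (1.5), fix a compact set $K\subset\Sigma^-$, and suppose that $\psi$ is supported in $K$. We set $\varepsilon=\|\psi\|_\infty$. Constants depend only on $\Omega,\nu,g,u^\sharp$ and $K$.

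Decrease $\beta_0$ so that $\Lambda+\beta_0<\min(\nu\mu_1,1/4)$. A field $a$ as in Lemma 3.1 is called *admissible*. Its flow on $\mathbb R^{2d}$, defined by $X'=V$ and $V'=a(X)+g-V$, is denoted by $\bar Z=(\bar X,\bar V)(t,\zeta)$. For $z\in K$, let

$$\tau(z)=\inf\{t>0:\bar X(t,z)\notin\Omega\}.$$

**Lemma 3.3.** *There are $T,R,C,c>0$ such that every admissible field has the following properties.*

*(i) For $z\in K$, the curve $\bar X(\cdot,z)$ leaves $\Omega_r$ before time $T$, and $|\bar Z(t,z)|\le R$ on $[0,T+1]$.*

*(ii) The image under $\bar Z$ of $dt\,dm$ on $(0,T+1)\times K$ has density at most $C\varepsilon$. On $\{0<t<\tau(z)\}$ the map $\bar Z$ is injective, and the density $f_a$ of the corresponding image satisfies $f_a(\bar Z(t,z))=e^{dt}\psi(z)$.*

*(iii) For $|\sigma|\le T+1$ and all $x,v,v'$,*

$$c|\sigma||v-v'|\le|\bar X(\sigma,x,v)-\bar X(\sigma,x,v')|\le C|\sigma||v-v'|.$$

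*Proof.* (i) With $U=a(\bar X)$, inequality (3.1) gives $H'\le-\lambda_0H$ in $\Omega_r$. Since $H\ge1/4$ there and $H$ is bounded on $K$, the time spent before leaving $\Omega_r$ is bounded.

(ii) The phase space field has divergence $-d$. Hence $(t,z)\mapsto\bar Z(t,z)$ has Jacobian $e^{-dt}|v\cdot n|$. By compactness of $K$, we have $\tau\ge\tau_0>0$ uniformly. If $\bar Z(t_1,z_1)=\bar Z(t_2,z_2)$ with $t_1>t_2$, then $\bar X(t_1-t_2,z_1)\in\partial\Omega$, so $t_1-t_2\ge\tau(z_1)\geq\tau_0$. This proves injectivity before the exit time, and bounds the multiplicity by $1+(T+1)/\tau_0$. The area formula concludes.

(iii) Let $X_1,X_2$ be the two trajectories and $y=e^{\sigma/2}(X_1-X_2)$. Then

$$y''=\tfrac14y+e^{\sigma/2}\big(a(X_1)-a(X_2)\big),\qquad y(0)=0,\quad y'(0)=v-v'.$$

Since $\operatorname{Lip}a\le1/4$, we have $|y''|\le|y|/2$ and $y\cdot y''\ge0$. The first inequality gives the upper bound, and also $|y'|\ge|v-v'|/2$ for $|\sigma|\le1/2$. The second gives $(|y|^2)''\ge2|y'|^2$, hence the lower bound. ∎

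### 3.4. Grazing characteristics

Write $\Omega=\bigcap_i\{\varphi_i>0\}$, where the finitely many functions $\varphi_i\in C^2(\mathbb R^d)$ satisfy $\nabla\varphi_i\ne0$ on $\{\varphi_i=0\}$. One function suffices for a $C^2$ domain, and four affine ones for a rectangle. For $z\in K$, set $p_i(t)=\varphi_i(\bar X(t,z))$.

Fix $A\ge1$ bounding $|p_i''|$ on $[0,T+1]$, as well as the Lipschitz constants of $\varphi_i(x)$ and $\nabla\varphi_i(x)\cdot v$ on the ball $B_{R+1}\subset\mathbb R^{2d}$. Fix $\varrho_0\in(0,1]$ such that $|\nabla\varphi_i(x)|\ge c>0$ whenever $|\varphi_i(x)|\le3\varrho_0$ and $|x|\le R$. For $0<\varrho\le\varrho_0$, define

$$G_\varrho=\big\{z\in K:\ |p_i(t)|\le\varrho\ \text{ and }\ |p_i'(t)|\le\sqrt\varrho\ \text{ for some }i\text{ and some }t\in[0,T]\big\}.$$

**Lemma 3.4.** *Let $\varrho=4A^2\delta\le\varrho_0$ and $z\in K\setminus G_\varrho$. Let $Z:[0,\tau']\to\overline\Omega\times\mathbb R^d$, with $\tau'\le T$, satisfy $|Z-\bar Z(\cdot,z)|\le\delta$. Assume that $\tau(z)\le\tau'$ or that $Z(\tau')\in\Sigma^+$. Then $\operatorname{dist}(\bar X(t,z),\partial\Omega)\le C\delta$ for all $t$ between $\tau(z)$ and $\tau'$.*

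*Proof.* Let $t_0=\min(\tau,\tau')$. If $t_0=\tau$, then $p_i(t_0)=0$ and $p_i'(t_0)\le0$ for some $i$. Otherwise $Z(t_0)\in\Sigma^+$, so that $0\le p_i(t_0)\le A\delta$ and $p_i'(t_0)\le A\delta$ for some $i$. Since $A\delta\le\varrho\le\sqrt\varrho$ and $z\notin G_\varrho$, in both cases $p_i'(t_0)<-\sqrt\varrho$.

Thus $p_i$ decreases on $[t_0,t_1]$, where $t_1=t_0+\sqrt\varrho/A$, and

$$p_i(t_1)<A\delta-\frac{\varrho}{2A}=-A\delta.$$

It follows that both $\tau$ and $\tau'$ are smaller than $t_1$. If $\tau'<\tau$, then $0\le p_i\le A\delta$ on $[\tau',\tau]$, which gives the claim. If $\tau\le\tau'$, then on $[\tau,\tau']$ the point $\bar X$ lies outside $\Omega$ and within distance $\delta$ of $X\in\overline\Omega$. ∎

For $w\in L^2(\mathbb R;H^1_0(\Omega))$ with compact support in time, define

$$\omega(s,z)=\int_0^T|w(s+t,\bar X(t,z))|\,dt.\tag{3.3}$$

A particle whose trajectory is displaced by an amount of order $\omega$ may be absorbed while its stationary counterpart survives, or conversely. The next lemma shows that the resulting error is quadratic in $w$.

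**Lemma 3.5.** *We have $m(G_\varrho)\le C\varepsilon\varrho$. Moreover, for any fixed $B\ge1$ and $\theta=e^{\lambda t}$ with $0<\lambda\le\lambda_0$,*

$$\iint\theta(s)\,\omega\,\mathbf 1_{\{0<B\omega\le\varrho_0,\ z\in G_{B\omega}\}}\,ds\,dm\le C_B\,\varepsilon\int\theta\|\nabla w\|^2\,dt.\tag{3.4}$$

*Proof.* **Step 1.** If $z\in G_\varrho$, its trajectory spends a time at least $\sqrt\varrho/A$, within $[0,T+1]$, in one of the sets

$$S_i=\big\{(x,v)\in \overline B_R:\ |\varphi_i(x)|\le3\varrho,\ |\nabla\varphi_i(x)\cdot v|\le2\sqrt\varrho\big\}.$$

In $S_i$, the variable $x$ ranges over a set of measure at most $C\varrho$. For fixed $x$, the variable $v$ ranges over a bounded slab of width at most $C\sqrt\varrho$. Hence $|S_i|\le C\varrho^{3/2}$, and Lemma 3.3(ii) gives $m(G_\varrho)\le C\varepsilon\varrho$.

**Step 2.** Fix $t$, $x$ and $0<|\sigma|\le T+1$, and put $w_\sigma(v)=w(t+\sigma,\bar X(\sigma,x,v))$. By Lemma 3.3(iii),

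$$\|w_\sigma\|_{L^6}\le C|\sigma|^{-d/6}\|w(t+\sigma)\|_{L^6},\qquad\|\nabla_vw_\sigma\|\le C|\sigma|^{1-d/2}\|\nabla w(t+\sigma)\|.$$

The integral of $|w_\sigma|^4$ over any hyperplane is at most $4\|w_\sigma\|_{L^6}^3\|\nabla_vw_\sigma\|$. By Sobolev's inequality and $d\le3$, this is at most $C|\sigma|^{-2}\|\nabla w(t+\sigma)\|^4$. Integrating across the slab and in $x$, we get

$$\|w(t+\sigma,\bar X(\sigma,\cdot))\|_{L^4(S_i)}\le C\varrho^{3/8}|\sigma|^{-1/2}\|\nabla w(t+\sigma)\|.$$

For $n\in\mathbb Z$, set

$$W(t,\zeta)=\int_{|\sigma|\le T+1}|w(t+\sigma,\bar X(\sigma,\zeta))|\,d\sigma,\qquad N_n^2=\int_{n-T-1}^{n+2T+3}\|\nabla w\|^2\,dt.$$

Since $|\sigma|^{-1/2}\in L^{4/3}_{\rm loc}$, the inequalities of Minkowski and Young yield

$$\int_n^{n+T+2}\!\!\int_{S_i}W^4\,d\zeta\,dt\le C\varrho^{3/2}N_n^4.$$

Now $\omega(s,z)\le W(s+t,\bar Z(t,z))$ for every $t\in[0,T+1]$. We average the fourth power of this inequality over the times found in Step 1, and apply Lemma 3.3(ii). This gives

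$$\int_n^{n+1}\!\!\int_{G_\varrho}\omega^4\,dm\,ds\le C\varepsilon\varrho^{-1/2}\sum_i\int_n^{n+T+2}\!\!\int_{S_i}W^4\,d\zeta\,dt\le C\varepsilon\varrho N_n^4 .$$

**Step 3.** Let $\varrho=2^{-j}\varrho_0$ with $j\ge0$. By Steps 1 and 2, the set where $s\in[n,n+1)$, $z\in G_\varrho$ and $\varrho/2<B\omega\le\varrho$ has measure at most $C_B\varepsilon\varrho\min(1,N_n^4\varrho^{-4})$. On this set $\omega\le\varrho$, and

$$\sum_j\varrho^2\min(1,N_n^4\varrho^{-4})\le CN_n^2.$$

Multiplying by $\theta(n+1)$ and summing over $n$ gives (3.4). ∎

## 4. Existence of nontrivial equilibria

### 4.1. Statement of the result

**Theorem 4.1.** *If $\varepsilon$ is small enough, there is an admissible field $\bar u$ such that $(\bar u,\bar f)$, with $\bar f=f_{\bar u}$, is a stationary solution of (1.1)–(1.3). Moreover, $\bar f$ is supported in $\overline B_R$, is nonzero if $\psi$ is nonzero, and*

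$$\|\bar u-u^\sharp\|_{W^{1,\infty}}+\|\bar f\|_\infty\le C\varepsilon.$$

### 4.2. The fixed point

We follow the scheme of [12]. Let $a$ be admissible. For a test function $\Phi$,

$$\iint f_a\,\big(v\cdot\nabla_x\Phi+(a+g-v)\cdot\nabla_v\Phi\big)=\int\big[\Phi(\bar Z(\tau(z),z))-\Phi(z)\big]\,dm .$$

Exit points belong to the closure of $\Sigma^+$. Hence $f_a$ is a stationary weak solution of (1.1) with incoming datum $\psi$. By Lemma 3.3, the force $F_a=\int f_a(v-a)\,dv$ satisfies $\|F_a\|_\infty\le C\varepsilon$.

For $\beta\le\beta_0$, let $\mathcal C$ be the set of solenoidal fields $\xi$ vanishing outside $\Omega$ with $\operatorname{Lip}\xi\le\beta$. It is convex, and compact for the uniform norm. Given $\xi\in\mathcal C$, define $\hat\xi\in H^1_0$ by

$$-\nu\Delta\hat\xi+(u^\sharp\cdot\nabla)\hat\xi+(\hat\xi\cdot\nabla)u^\sharp+\nabla p=F_{u^\sharp+\xi}-(\xi\cdot\nabla)\xi,\qquad\operatorname{div}\hat\xi=0 .$$

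This problem is coercive because $\Lambda<\nu\mu_1$. Applying (A4) first with $q=2$ and then with $q=4$, we obtain

$$\operatorname{Lip}\hat\xi\le C_*(\varepsilon+\beta\operatorname{Lip}\xi).$$

Choose $\beta\le1/(2C_*)$ and $\varepsilon\le\beta/(2C_*)$. Then $\xi\mapsto\hat\xi$ maps $\mathcal C$ into itself.

Suppose that $\xi_n\to\xi$ uniformly. The flows converge locally uniformly. By Lemma 3.5, $m$-almost every trajectory of $u^\sharp+\xi$ lies outside some $G_\varrho$. Such a trajectory leaves $\overline\Omega$ transversally, so its exit time is the limit of the exit times for $u^\sharp+\xi_n$. Hence $F_{u^\sharp+\xi_n}$ converges weakly to $F_{u^\sharp+\xi}$. Also, $(\xi_n\cdot\nabla)\xi_n$ converges weakly to $(\xi\cdot\nabla)\xi$. By compactness of $\mathcal C$ and uniqueness for the linear problem, $\hat\xi_n\to\hat\xi$ uniformly.

Schauder's theorem gives a fixed point $\xi$, and it satisfies $\operatorname{Lip}\xi\le2C_*\varepsilon$. We take $\bar u=u^\sharp+\xi$. ∎

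## 5. Global stability

### 5.1. Statement of the result

For a finite signed measure $\mu$ on phase space, let $\|\mu\|_{\rm BL}$ be the supremum of $\int\Phi\,d\mu$ over all $\Phi$ with $|\Phi|\le1$ and $\operatorname{Lip}\Phi\le1$.

**Theorem 5.1.** *Assume (1.4) and (1.5), and let $K\subset\Sigma^-$ be compact. There are $\varepsilon_0,\lambda,C>0$ such that the following holds whenever $0\le\psi\le\varepsilon_0$ is supported in $K$. Let $(u,f)$ be any weak solution, and set*

$$D_0=\|u_0-\bar u\|^2+\iint(1+|v|^2)\,|f_0-\bar f|\,dx\,dv .$$

*Then, for all $t\ge0$,*

$$\|u(t)-\bar u\|^2\le CD_0e^{-\lambda t},\qquad\|f(t)-\bar f\|_{\rm BL}\le C\big(D_0+D_0^{1/3}\big)e^{-\lambda t/3}.$$

*Furthermore, $(1+|v|^2)(f(t)-\bar f)\to0$ in $L^1$ as $t\to\infty$.*

The constants do not depend on $\|f_0\|_\infty$. Applying the theorem to a time-independent solution gives the following.

**Corollary 5.2.** *The pair $(\bar u,\bar f)$ is the only stationary weak solution.*

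The rest of this section proves Theorem 5.1. Choose $\lambda\le\lambda_0$ such that $\nu_0>0$ in Lemma 2.2 for every admissible field, and let $\theta=e^{\lambda t}$. Fix $t_*>0$. Set $w=u-\bar u$ on $[0,t_*]$ and $w=0$ at all other times. Let $h(t,\cdot)$ be the maximal function of $|\nabla w(t,\cdot)|$, and write

$$\mathcal N=\int_0^{t_*}\theta\|\nabla w\|^2\,dt.$$

From now on, $\bar Z$ is the flow of $\bar u$.

### 5.2. Labelling the particles

Let $\eta$ be given by Proposition 2.3. We split its part starting at time $0$, in proportion, according to

$$f_0=\min(f_0,\bar f)+(f_0-\bar f)_+.$$

The part corresponding to $(f_0-\bar f)_+$ is denoted by $\eta^{\rm ex}$.

A curve of the other part starts at a point $\bar Z(-s,z)$, for a unique pair $(s,z)$ with $-\tau(z)<s<0$. We extend this curve to $[s,0]$ by $\bar Z(\cdot-s,z)$. Let $\eta^{\rm in}$ be the measure formed by these extended curves together with the injected ones.

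Every curve of $\eta^{\rm in}$ now has a *label* $(s,z)\in(-T,t_*)\times K$, satisfies $Z(s)=z$, and solves

$$X'=V,\qquad V'=\bar u(X)+w(t,X)+g-V.$$

The labels have law $\chi\,ds\,dm$, with $0\le\chi\le1$ and $\chi=1$ for $s>0$. By construction, the *missing* labels satisfy

$$\iint_{s+\tau(z)>0}(1-\chi)\,ds\,dm=\|(\bar f-f_0)_+\|_{L^1}\le D_0.\tag{5.1}$$

Along a curve with label $(s,z)$, we abbreviate $\bar Z=\bar Z(t-s,z)$. Define the work done on $w$ by a particle and by its stationary counterpart:

$$I=\int_s^{s_+}\theta\,w(t,X)\cdot\big(V-\bar u(X)-w(t,X)\big)\,dt,$$

$$\bar I=\int_s^{s+\tau(z)}\theta\,w(t,\bar X)\cdot\big(\bar V-\bar u(\bar X)\big)\,dt .$$

Inequality (2.1) becomes

$$\tfrac12\theta(t_*)\|w(t_*)\|^2+\nu_0\mathcal N\le\tfrac12D_0+\int I\,d\eta^{\rm ex}+\int(I-\bar I)\,d\eta^{\rm in}-\iint(1-\chi)\bar I\,ds\,dm.\tag{5.2}$$

We measure the perturbation met by a labelled curve through

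$$q=\int_s^{s+T}h(t,\bar X)\,dt+\int_s^{\min(s_+,\,s+T)}h(t,X)\,\mathbf 1_{|V|\le R+1}\,dt .$$

With $\omega$ as in (3.3), (A3) gives $\omega\le Cq$. We claim that

$$\int\theta(s)\,q^2\,d\eta^{\rm in}+\iint\theta(s)\,\omega^2\,ds\,dm\le C\varepsilon\mathcal N.\tag{5.3}$$

For the terms involving $\bar X$, this follows from the Cauchy-Schwarz inequality, Lemma 3.3(ii) and $\|h\|\le C\|\nabla w\|$. For the remaining term, group the curves according to $s\in[n,n+1)$. By Proposition 2.3(iv) and $\|\bar f\|_\infty\le C\varepsilon$, each group has phase space density at most $C\varepsilon$ during $[\max(n,0),n+T+1]$. Its spatial density, restricted to $|v|\le R+1$, is therefore also at most $C\varepsilon$. The same argument applies, and summing over $n$ proves (5.3).

### 5.3. The work of one particle

A labelled curve is called *tame* if $q\le c_0$, and *wild* otherwise. The constant $c_0\in(0,1]$ is fixed below. The laws of $X(t)$ and $\bar X(t)$ are absolutely continuous, so (A3) can be used along almost every curve at almost every time.

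**Wild curves.** We use (3.2) with $a=\bar u$, and $|\bar I|\le C\theta(s)\omega$. Since $q>c_0$,

$$I-\bar I+\theta(s_+)H(Z(s_+))\le C\theta(s)(1+\omega)\le C\theta(s)q^2.\tag{5.4}$$

This holds however long the particle stays in $\Omega$.

**Tame curves.** By (A3),

$$\frac d{dt}|Z-\bar Z|\le C\big(1+h(t,X)+h(t,\bar X)\big)|Z-\bar Z|+|w(t,\bar X)|.$$

As long as $|Z-\bar Z|\le1$, we have $|V|\le R+1$. Gronwall's lemma then gives $|Z-\bar Z|\le C_1\omega$, with $C_1\ge1$ independent of $c_0$.

Set $B=4A^2C_1$. Since $\omega\le Cq$, we can choose $c_0$ so that tame curves satisfy $C_1\omega<\min(1,r)$ and $B\omega\le\varrho_0$. By continuity, the Gronwall bound holds up to time $\min(s_+,s+T)$. But $\bar X$ leaves $\Omega_r$ before time $s+T$, whereas $X$ stays in $\overline\Omega$. Therefore

$$s_+<s+T,\qquad|Z-\bar Z|\le C_1\omega\ \text{ on }[s,s_+].\tag{5.5}$$

Discard the nonpositive term $-|w|^2$ in $I$. By (5.5) and (A3), on $[s,s_+]$,

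$$\big|w(X)\cdot(V-\bar u(X))-w(\bar X)\cdot(\bar V-\bar u(\bar X))\big|\le C\omega\big(h(X)+h(\bar X)\big).$$

Consequently,

$$I-\bar I\le C\theta(s)\Big(q^2+\int_{\mathcal T}|w(t,\bar X)|\,dt\Big),$$

where $\mathcal T$ is the set of times $t<t_*$ between $s_+$ and $s+\tau(z)$.

The last integral is always at most $\omega$. Suppose that $\omega>0$, that $z\notin G_{B\omega}$ and that $\mathcal T$ is nonempty. Then either $s+\tau(z)\le s_+$, or $s_+<t_*$ and so $Z(s_+)\in\Sigma^+$. Lemma 3.4 with $\delta=C_1\omega$ shows that $\operatorname{dist}(\bar X,\partial\Omega)\le C\omega$ on $\mathcal T$. By the Hardy inequality in (A3), the integral is then at most $C\omega q\le Cq^2$. Thus every tame curve satisfies

$$I-\bar I\le C\theta(s)\Big(q^2+\omega\,\mathbf 1_{\{0<B\omega\le\varrho_0,\ z\in G_{B\omega}\}}\Big).\tag{5.6}$$

### 5.4. Convergence of the fluid velocity

Write $f(t_*)=f^{\rm t}+f^{\rm r}$. Here $f^{\rm t}$ is carried by the tame curves, and $f^{\rm r}$ by the wild curves and those of $\eta^{\rm ex}$.

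For $\eta^{\rm ex}$, inequality (3.2) gives

$$\int\big[I+\theta(s_+)H(Z(s_+))\big]\,d\eta^{\rm ex}\le\iint H\,(f_0-\bar f)_+\le CD_0 .$$

The missing labels have $s<0$, and $\bar I=0$ unless $s+\tau(z)>0$. Since $|\bar I|\le C\theta(s)(1+\omega^2)$, (5.1) and (5.3) bound their contribution to (5.2) by $CD_0+C\varepsilon\mathcal N$.

We insert these bounds, (5.4) and (5.6) into (5.2), and use (5.3) and Lemma 3.5. We obtain

$$\tfrac12\theta(t_*)\|w(t_*)\|^2+\nu_0\mathcal N+\theta(t_*)\iint Hf^{\rm r}\le CD_0+C\varepsilon\mathcal N .$$

The constant $C$ depends neither on $t_*$ nor on the solution. Choose $\varepsilon_0$ so that Theorem 4.1 applies and $C\varepsilon_0\le\nu_0/2$. With $Y=D_0e^{-\lambda t_*}$, we conclude that

$$\|w(t_*)\|^2+e^{-\lambda t_*}\mathcal N+\iint(1+|v|^2)f^{\rm r}\le CY.\tag{5.7}$$

This proves the first estimate of Theorem 5.1.

### 5.5. Convergence of the distribution function

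By (5.7), it remains to compare $f^{\rm t}$ with $\bar f$. Both are supported in $\overline B_{R+1}$, and both involve only labels with $s>t_*-T$. In particular their masses are bounded, so we may assume that $Y$ is small. If $Y=0$, then $w=0$ and $\chi=1$ on all relevant labels, and $f^{\rm t}=\bar f$. Otherwise set $\delta=Y^{1/3}$.

Among the curves with $s>t_*-T$, we call *exceptional* those of the following three kinds.

- The curves which are wild or satisfy $C_1\omega>\delta$. By (5.3) and (5.7), their measure is at most $CY/\delta^2$.
- The curves with $z\in G_{4A^2\delta}$. By Lemma 3.5, their measure is at most $C\delta$.
- The curves for which $\bar X(t_*-s,z)$ is within distance $C\delta$ of $\partial\Omega$, with $C$ as in Lemma 3.4. By Lemma 3.3(ii), their measure is at most $C\delta$.

Missing labels matter only if $t_*<T$, and then (5.1) bounds their measure by $CY$.

For a curve which is not exceptional, Lemma 3.4 shows that $s_+=t_*$ if and only if $s+\tau(z)>t_*$. In that case $|Z(t_*)-\bar Z(t_*-s,z)|\le\delta$ by (5.5). Hence

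$$\|f^{\rm t}-\bar f\|_{\rm BL}\le CY^{1/3},\tag{5.8}$$

which gives the second estimate of the theorem.

To obtain strong convergence, let $t_*>T$. For labels with $s>t_*-T$, set $\ell=e^{d(t_*-s)}\psi(z)$, so that $\ell\le C$. By Lemma 3.3(ii),

$$\|\bar f\|^2=\iint_{s<t_*<s+\tau(z)}\ell\,ds\,dm.$$

For $k>0$, give these curves the weight $\ell^{-1}\mathbf 1_{\ell>k}$. By Proposition 2.3(iv), the resulting density at time $t_*$ is at most $1$. The same is true of its tame part, which we denote by $P_k$.

We have $f^{\rm t}=\int_0^\infty P_k\,dk$. As $0\le P_k\le1$, it follows that $(f^{\rm t})^2\le2\int_0^\infty kP_k\,dk$. Integrating over phase space, and using the bound on the exceptional curves,

$$\|f^{\rm t}\|^2\le\int_{\{\text{tame},\ s_+=t_*\}}\ell\,d\eta^{\rm in}\le\|\bar f\|^2+CY^{1/3}.$$

Together with (5.8), this shows that $f^{\rm t}\to\bar f$ weakly in $L^2$ as $t_*\to\infty$, with $\limsup\|f^{\rm t}\|\le\|\bar f\|$. The convergence is therefore strong in $L^2$. Since the supports are bounded, it also holds in $L^1$ with weight $1+|v|^2$. With (5.7), this completes the proof of Theorem 5.1. ∎

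## 6. Appendix

**(A1) Transport with boundary conditions** ([19], [5, Chapter VI]; see also [10, 12]). Let $u\in L^2_{\rm loc}(\mathbb R_+;H^1(\Omega))$. A weak solution $f\ge0$ of (1.1) which is bounded on bounded time intervals is continuous in time with values in $L^1_{\rm loc}$. It has a nonnegative trace on $\Sigma^+$, and Green's formula holds for $f$ and its renormalizations. The incoming datum $\psi$ may depend on time.

When $(1+|v|+|u|)f$ is integrable, cutoffs in $v$ can be removed from this formula. Taking $f$ itself shows that the outgoing flux is finite on bounded time intervals. Taking $(e^{-dt}f-c)_+$ gives

$$\|f(t)\|_\infty\le\max\Big(e^{dt}\|f_0\|_\infty,\ \operatorname*{ess\,sup}_{s<t}e^{d(t-s)}\|\psi(s)\|_\infty\Big).$$

**(A2) Decomposition into curves** ([20], in the form used in [2]). Let $\rho\ge0$ and $\rho\,(1,b)\in L^1(\mathbb R^{1+k})$. Assume that $\operatorname{div}(\rho\,(1,b))=\mu^+-\mu^-$, where $\mu^\pm$ are mutually singular finite nonnegative measures. Then there is a finite measure on absolutely continuous integral curves of $b$, each defined on its own time interval, whose occupation measure is $\rho\,dt\,d\zeta$. Their starting points have law $\mu^+$ and their end points have law $\mu^-$.

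**(A3) Maximal functions** ([7, 14]). Let $w\in H^1_0(\Omega)$ be extended by zero, and let $h$ be the Hardy-Littlewood maximal function of $|\nabla w|$. Then $\|h\|\le C\|\nabla w\|$. For $x,y\in\mathbb R^d$ outside a null set,

$$|w(x)-w(y)|\le C|x-y|\big(h(x)+h(y)\big),\qquad|w(x)|\le C\operatorname{dist}(x,\partial\Omega)\,h(x).$$

Since $w=0$ outside the bounded set $\Omega$, the second inequality also gives $|w|\le Ch$.

**(A4) Stokes regularity** ([11, Theorem IV.6.1] for $C^2$ domains, [13, Section 7.3.3] for the rectangle). For $2\le q\le4$, the solution of $-\nu\Delta\xi+\nabla p=G$, $\operatorname{div}\xi=0$, $\xi|_{\partial\Omega}=0$ satisfies $\|\xi\|_{W^{2,q}}\le C\|G\|_{L^q}$.
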